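\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\by}[1]{\overset{#1}{=}}
\allowdisplaybreaks

\begin{document}
\title[The integral in the quantum double]
{A short proof of the formula for the integral in the quantum double of a quasi-Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulacu and Caenepeel answered a conjecture of Hausser and Nill by exhibiting a non-zero
two-sided integral in the quantum double of any finite dimensional quasi-Hopf algebra.
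We give a short proof of their theorem. Left invariance is obtained by turning a cointegral
into a twisted trace. Right invariance is obtained from the full twist on three strands,
with no use of factorizability, Frobenius systems or the fourth power of the antipode.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a finite dimensional quasi-Hopf algebra, $\lambda$ a non-zero left cointegral
on $H$ and $r$ a non-zero right integral in $H$. Hausser and Nill \cite{hn3} conjectured
that the quantum double $D(H)$ is unimodular, and that $\beta\rh\lambda\Join r$ is an
integral in it, at least for unimodular $H$. The main theorem of Bulacu and Caenepeel
\cite{bc} settles this: for every $H$, over any field,
\[
\TT=\mu^{-1}(\delta^2)\delta^1\rh\lambda\Join r
\]
is a non-zero left and right integral in $D(H)$. Here $\mu$ is the modular element of $H^*$
and $\delta$ is an element of $H\ot H$ introduced by Drinfeld. The purpose of this note is
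to give a short proof of that theorem, in the same generality.

In \cite{bc}, left invariance of $\TT$ is checked by a computation of about a dozen steps,
which carries up to five copies of the reassociator at once. Right invariance is the harder
half, and two routes to it are known to us. The first is the long computation in the
appendix of \cite{bc}, which depends on Frobenius systems, on the modular element of $H$
and on the formula for $S^4$. The second is to quote the unimodularity of $D(H)$, which
extends Radford's theorem for Hopf algebras \cite{rad}. Bulacu and Torrecillas \cite{bt}
proved it by showing that $D(H)$ is factorizable and that factorizable quasi-Hopf algebras
are unimodular. Etingof, Nikshych and Ostrik \cite{eno} took the same two steps for finite
tensor categories, starting from their categorical $S^4$ formula.

We need none of these results. The main point is Proposition~\ref{pr:transp}: if $(B,R)$ is
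a finite dimensional quasitriangular quasi-Hopf algebra and $\nu$ is the modular element of
$B^*$, then $(\nu\ot\Id)(R_{21}R)=1$. This statement is not new in substance, being the
reason why factorizability implies unimodularity. What we contribute is a direct proof,
which uses only duals, the braid relation and a one-line remark on projective modules.
When $B=D(H)$, the shape of $\TT$ shows that $\nu$ is trivial on $H$, and the proposition
then makes it trivial everywhere.

For left invariance we keep two identities that also occur in \cite{bc}, namely
\eqref{pent} and \eqref{pU} below, but we first replace $\lambda$ by a shift $\psi$ of it.
The functional $\psi$ is a twisted trace, and it satisfies a cointegral equation whose right
hand side is simply $\psi(h)1$. The verification then takes a few lines.

Several ideas have been borrowed. Shifts of cointegrals with trace properties are used by
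Shibata and Shimizu \cite{ss} and by Berger, Gainutdinov and Runkel \cite{bgr}; their
comparisons of cointegrals with categorical and monadic cointegrals are close relatives of
Proposition~\ref{pr:left}. That the double braiding is a monoidal structure on the identity
functor goes back to Joyal and Street \cite{js}. The duality behind Lemma~\ref{le:proj} is
familiar from the theory of modified traces \cite{gkp}. No result of \cite{bc} is assumed.
Apart from basic facts on braided categories, all that the proof of the theorem quotes is
stated in Section~\ref{se:prel}.

\section{Preliminary results}\label{se:prel}

Throughout, $k$ is an arbitrary field and $(H,\Delta,\va,\Phi,S,\alpha,\beta)$ is a finite
dimensional quasi-Hopf algebra over $k$; its antipode is bijective \cite[Theorem 2.2]{bc1}.
Our notation agrees with \cite{bc}. Thus $\Delta(a)=a_1\ot a_2$,
$\Delta(a_1)=a_{(1,1)}\ot a_{(1,2)}$, copies of $\Phi$ are written $X^1\ot X^2\ot X^3$ or
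$Y^1\ot Y^2\ot Y^3$, and copies of $\Phi^{-1}$ are written with $x$ or $y$. The axioms give
\begin{gather}
(\Id\ot\Delta)\Delta(a)\,\Phi=\Phi\,(\Delta\ot\Id)\Delta(a),\label{q1}\\
(1\ot\Phi)(\Id\ot\Delta\ot\Id)(\Phi)(\Phi\ot1)
=(\Id\ot\Id\ot\Delta)(\Phi)(\Delta\ot\Id\ot\Id)(\Phi),\label{q3}\\
S(a_1)\alpha a_2=\va(a)\alpha,\qquad a_1\beta S(a_2)=\va(a)\beta,\qquad
X^1\beta S(X^2)\alpha X^3=1.\label{q5}
\end{gather}
Applying $\va$ to any leg of $\Phi$ gives $1\ot1$, and we normalize
$\va(\alpha)=\va(\beta)=1$. The elements
\[
p=p^1\ot p^2=x^1\ot x^2\beta S(x^3),\qquad q=q^1\ot q^2=X^1\ot S^{-1}(\alpha X^3)X^2
\]
satisfy $q^1\beta S(q^2)=1$, $\va(q^1)q^2=S^{-1}(\alpha)$ and, by \cite{hn1,hn2},
\begin{equation}\label{pq}
\Delta(a_1)p(1\ot S(a_2))=p(a\ot1),\qquad \Delta(q^1)p(1\ot S(q^2))=1\ot1.
\end{equation}
Drinfeld \cite{dri} constructed an invertible element $f=f^1\ot f^2$, with inverse
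$g^1\ot g^2$ and with $\va(f^1)f^2=\va(f^2)f^1=1$, such that
\begin{gather}
\Delta(S(a))f^{-1}=f^{-1}(S(a_2)\ot S(a_1)),\label{ca}\\
\begin{split}
&\Phi^{-1}(\Id\ot\Delta)(f^{-1})(1\ot f^{-1})\\
&\qquad=(\Delta\ot\Id)(f^{-1})(f^{-1}\ot1)(S(x^3)\ot S(x^2)\ot S(x^1)),
\end{split}\label{pf}\\
\Delta(\beta)f^{-1}=\delta:=\Delta(Y^1)\,p\,(\beta S(Y^3)\ot S(Y^2)).\label{delta}
\end{gather}
Let $\theta$ be the anti-automorphism $a\ot b\mapsto S^{-1}(b)\ot S^{-1}(a)$ of $H\ot H$.
As in \cite{hn3}, put
\[
U=f^{-1}(S(q^2)\ot S(q^1)),\qquad V=\theta(fp).
\]
The following identities are standard. We prove them for completeness.

\begin{lemma}
For all $a\in H$ we have
\begin{gather}
X^1\ot q^1X^2_1\ot S^{-1}(X^3)q^2X^2_2=q^1_1x^1\ot q^1_2x^2\ot q^2x^3,\label{pent}\\
X^1\ot\Delta(S(X^2))U(X^3\ot1)=q^1_1x^1\ot f^{-1}\big(S(q^2x^3)\ot S(q^1_2x^2)\big),
\label{XU}\\
p=\Delta(X^1\beta S(X^2))U(X^3\ot1),\label{pU}\\
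(1\ot S^{-1}(a))\theta(f)=(q^2a_2\ot1)V\Delta(S^{-1}(q^1a_1)).\label{fV}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{pent}, multiply \eqref{q3} on the right by $\Phi^{-1}\ot1$, apply
$a\ot b\ot c\ot d\mapsto a\ot b\ot S^{-1}(\alpha d)c$, and use \eqref{q5}.
By \eqref{ca},
\[
\Delta(S(X^2))U(X^3\ot1)=f^{-1}\big(S(S^{-1}(X^3)q^2X^2_2)\ot S(q^1X^2_1)\big),
\]
so \eqref{XU} follows from \eqref{pent}. By \eqref{XU} and \eqref{delta}, the right hand side
of \eqref{pU} equals
\begin{align*}
&\Delta(q^1_1x^1Y^1)\,p\,\big(\beta S(q^2x^3Y^3)\ot S(q^1_2x^2Y^2)\big)\\
&\qquad=\Delta(q^1_1)\,p\,\big(\beta S(q^2)\ot S(q^1_2)\big)
\by{\eqref{pq}}p\,(q^1\beta S(q^2)\ot1)=p.
\end{align*}
Finally, \eqref{pq} gives $a\ot1=\Delta(q^1a_1)p(1\ot S(q^2a_2))$. Multiply on the left by
$f$ and apply $\theta$. Since \eqref{ca} implies
$\theta(\Delta(b))\theta(f)=\theta(f)\Delta(S^{-1}(b))$, the result is \eqref{fV}.
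\end{proof}

A left (right) integral in $H$ is an element $t$ with $at=\va(a)t$ (respectively
$ta=\va(a)t$) for all $a\in H$. Each of the two spaces of integrals has dimension one
\cite{hn3}, \cite[Theorem 2.2]{bc1}. Hence there is an algebra map $\mu:H\to k$, the modular
element of $H^*$, such that $ta=\mu(a)t$ for left integrals $t$. For right integrals $r$ one
has $ar=\mu^{-1}(a)r$, where $\mu^{-1}=\mu\circ S=\mu\circ S^{-1}$. A left cointegral on $H$
is a functional $\lambda\in H^*$ such that
\begin{equation}\label{coint}
(\Id\ot\lambda)(V\Delta(h)U)=\mu(x^1)\lambda(hS(x^2))x^3
\end{equation}
for all $h\in H$. The only further property of cointegrals that we use is
\begin{equation}\label{nak}
\lambda(S^{-1}(a)h)=\mu(a_1)\lambda(hS(a_2)),
\end{equation}
see \cite[Lemma 5.1]{hn3} or \cite[Lemma 3.3]{bc1}.

We write $(a\rh\varphi\lh b)(h)=\varphi(bha)$ and
$(\varphi\varphi')(h)=\varphi(h_1)\varphi'(h_2)$ for $\varphi,\varphi'\in H^*$. The quantum
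double $D(H)$ is the space $H^*\ot H$ with the product
\begin{multline}\label{mult}
(\varphi\Join a)(\varphi'\Join b)\\
=(\Omega^1\rh\varphi\lh\Omega^5)(\Omega^2a_{(1,1)}\rh\varphi'\lh S^{-1}(a_2)\Omega^4)
\Join\Omega^3a_{(1,2)}b,
\end{multline}
where
\[
\Omega=X^1_{(1,1)}y^1x^1\ot X^1_{(1,2)}y^2x^2_1\ot X^1_2y^3x^2_2\ot
S^{-1}(f^1X^2x^3)\ot S^{-1}(f^2X^3).
\]
In particular, $(\varphi\Join a)(\va\Join b)=\varphi\Join ab$ and
\begin{equation}\label{leftH}
(\va\Join a)(\varphi\Join b)=a_{(1,1)}\rh\varphi\lh S^{-1}(a_2)\Join a_{(1,2)}b.
\end{equation}
By \cite[Theorem 3.9]{hn2}, in the explicit form given in \cite{bc2}, $D(H)$ is a
quasitriangular quasi-Hopf algebra whose counit and $R$-matrix are
\begin{equation}\label{Rmat}
\va_D(\varphi\Join a)=\varphi(S^{-1}(\alpha))\va(a),\quad
R=\sum_i(\va\Join S^{-1}(p^2)e_ip^1_1)\ot(e^i\Join p^1_2).
\end{equation}
Here $\{e_i\}$ and $\{e^i\}$ are dual bases of $H$ and $H^*$. The formulas for the coproduct
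and the antipode of $D(H)$ will play no role.

\section{Cointegrals as twisted traces}

Fix a non-zero left cointegral $\lambda$ on $H$. Define an algebra map $\sigma:H\to H$, an
invertible element $\xi\in H$ and functionals $\psi,T\in H^*$ by
\[
\sigma(a)=\mu^{-1}(a_2)a_1,\quad \xi=\mu^{-1}(g^2)g^1,\quad
\psi=\xi\rh\lambda,\quad T=\mu^{-1}(\delta^2)\delta^1\rh\lambda .
\]

\begin{lemma}\label{le:trace}
$T$ is non-zero, and for all $a,h\in H$ we have
\begin{equation}\label{trace}
\psi(S^{-1}(a)h)=\psi(h\,\sigma(S(a))),\qquad T(h)=\psi(h\,\sigma(\beta)).
\end{equation}
\end{lemma}

\begin{proof}
Applying $\Id\ot\mu^{-1}$ to \eqref{ca} and \eqref{delta} gives
$\sigma(S(a))\xi=\mu(a_1)\xi S(a_2)$ and $\sigma(\beta)\xi=\mu^{-1}(\delta^2)\delta^1$.
Together with \eqref{nak}, these prove \eqref{trace}. Since $q^1\beta S(q^2)=1$, it follows
that $\psi(h)=T(S^{-1}(q^2)h\sigma(q^1))$. As $\psi\neq0$, also $T\neq0$.
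\end{proof}

For $w\in H\ot H$ and $h\in H$ put
\[
\widehat w=(\Id\ot\Id\ot\mu^{-1})\big(\Phi^{-1}(\Id\ot\Delta)(w)\big),\qquad
\langle h,w\rangle=(\Id\ot\psi)(V\Delta(h)\widehat w)\in H.
\]
By \eqref{q1},
\begin{equation}\label{hat}
\big(\Delta(a)w(b\ot c)\big)^{\wedge}=\Delta(\sigma(a))\,\widehat w\,(b\ot\sigma(c)).
\end{equation}
In this notation the cointegral equation takes the following form.

\begin{proposition}
For all $h\in H$ we have $\langle h,U\rangle=\psi(h)1$. Consequently
\begin{equation}\label{hp}
\langle h,p\rangle=\psi\big(h\,\sigma(Y^1\beta S(Y^2))\big)Y^3.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ca} and \eqref{pf},
\begin{multline*}
\Phi^{-1}(\Id\ot\Delta)(U)(1\ot f^{-1})\\
=(\Delta\ot\Id)(f^{-1})(f^{-1}\ot1)\big(S(q^2x^3)\ot S(q^1_2x^2)\ot S(q^1_1x^1)\big).
\end{multline*}
Apply $\mu^{-1}$ to the third leg. By \eqref{XU} we obtain
\[
\widehat U(1\ot\xi)=\mu(X^1)\Delta(\xi S(X^2))U(X^3\ot1).
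\]
Therefore
\begin{align*}
\langle h,U\rangle&=\mu(X^1)(\Id\ot\lambda)\big(V\Delta(h\xi S(X^2))U\big)X^3\\
&\by{\eqref{coint}}\mu(x^1X^1)\lambda(h\xi S(x^2X^2))x^3X^3=\psi(h)1.
\end{align*}
Now \eqref{hp} follows from \eqref{pU} and \eqref{hat}.
\end{proof}

\section{Integrals and the square of the braiding}

In this section $B$ is any finite dimensional quasi-Hopf algebra, $\Lambda$ is a non-zero
left integral in $B$, and $\nu$ is the modular element of $B^*$, so that
$\Lambda z=\nu(z)\Lambda$ for $z\in B$. We work in the category of finite dimensional left
$B$-modules, and all morphisms are $B$-linear. The unit object is $k$, and $N$ denotes the
one-dimensional module defined by $\nu$.

\begin{lemma}\label{le:proj}
Let $e$ be an endomorphism of a projective module $Q$. If $ea=0$ for all morphisms
$a:k\to Q$, then $be=0$ for all morphisms $b:Q\to N$.
\end{lemma}

\begin{proof}
Lift $b$ through $\nu:B\to N$ to a morphism $b':Q\to B$. For $m\in Q$ the element $\Lambda m$
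is invariant, so $0=b'e(\Lambda m)=\Lambda\,b'e(m)=be(m)\Lambda$.
\end{proof}

Every module $M$ has a left dual $M^*$, on which $B$ acts through the antipode; let
$\coev:k\to M\ot M^*$ be the coevaluation. By the coherence theorem we may omit the
associativity constraints. We use two standard consequences of duality \cite{k}. First,
every morphism $k\to M\ot L$ has the form $(\Id\ot a')\coev$ with $a':M^*\to L$. Second,
\[
\Hom(L\ot M,L')\to\Hom(L,L'\ot M^*),\qquad b\mapsto b^\sharp=(b\ot\Id)(\Id\ot\coev),
\]
is a natural bijection. The latter shows that $L\ot M$ is projective whenever $L$ is.

Suppose now that $B$ is quasitriangular, with $R$-matrix $R$. The category is then braided by
$c(l\ot m)=R^2m\ot R^1l$. The double braiding $J_{L,M}=c_{M,L}c_{L,M}$ is the action of
$R_{21}R$. It is a natural automorphism, $J_{L,k}=\Id$, and
\begin{equation}\label{twist}
J_{L\ot M,M'}(J_{L,M}\ot\Id)=J_{L,M\ot M'}(\Id\ot J_{M,M'}).
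\end{equation}
Indeed, in terms of the braid generators the two sides are $s_2s_1^2s_2s_1^2$ and
$s_1s_2^2s_1s_2^2$, and both of these equal the full twist $(s_1s_2)^3$.

\begin{proposition}\label{pr:transp}
If $(B,R)$ is quasitriangular, then $(\nu\ot\Id)(R_{21}R)=1$.
\end{proposition}

\begin{proof}
Let $P$ be a projective module and $M$ any module, and write $J=J_{P,M}$. By the bijectivity
of $\sharp$ there is a morphism $w:M\to M$ such that
\[
J_{M,M^*}\coev=(w\ot\Id)\coev .
\]
We compare $J$ with $\Id\ot w$, first on morphisms from $k$ and then on morphisms to $N$.

Let $a:k\to P\ot M$, and write $c_{P,M}a=(\Id\ot a')\coev$. By naturality,
\[
c_{P,M}Ja=J_{M,P}c_{P,M}a=(\Id\ot a')J_{M,M^*}\coev=(w\ot\Id)c_{P,M}a
=c_{P,M}(\Id\ot w)a.
\]
Thus $(J-\Id\ot w)a=0$ for every $a$. Since $P\ot M$ is projective, Lemma~\ref{le:proj} gives
\begin{equation}\label{bJ}
bJ=b(\Id\ot w)\qquad\text{for all } b:P\ot M\to N.
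\end{equation}
For such a $b$, naturality of the double braiding and $J_{P,k}=\Id$ give
\begin{align*}
J_{N,M^*}(bJ)^\sharp
&=(b\ot\Id)\,J_{P\ot M,M^*}\,(J\ot\Id)(\Id\ot\coev)\\
&\by{\eqref{twist}}(b\ot\Id)\,J_{P,M\ot M^*}\,(\Id\ot J_{M,M^*}\coev)\\
&=(b\ot\Id)(\Id\ot J_{M,M^*}\coev)
=\big(b(\Id\ot w)\big)^\sharp\by{\eqref{bJ}}(bJ)^\sharp.
\end{align*}
As $J$ is invertible, every morphism $P\to N\ot M^*$ has the form $(bJ)^\sharp$. Taking
$P=B$, we conclude that $J_{N,M^*}=\Id$. This says that $(\nu\ot\Id)(R_{21}R)$ acts as the
identity on $M^*$. For $M=B$ the module $M^*$ is faithful, because the antipode is injective,
and the assertion follows.
\end{proof}

\section{The integrals of a quantum double}

We return to $H$. Let $r$ be a non-zero right integral in $H$ and put $\TT=T\Join r$. This
element is non-zero by Lemma~\ref{le:trace}.

\begin{proposition}\label{pr:left}
$\TT$ is a left integral in $D(H)$.
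\end{proposition}

\begin{proof}
It is enough to multiply $\TT$ by the elements $\va\Join a$ and $\varphi\Join1$. By
\eqref{leftH}, $(\va\Join a)\TT=T'\Join r$, where
\[
T'(h)=T(S^{-1}(a_2)h\sigma(a_1))\by{\eqref{trace}}
\psi\big(h\,\sigma(a_1\beta S(a_2))\big)=\va(a)T(h).
\]
By \eqref{mult}, $(\varphi\Join1)\TT=(\varphi\circ E)\Join r$, where
\[
E(h)=\mu^{-1}(\Omega^3)\,T(\Omega^4h_2\Omega^2)\,\Omega^5h_1\Omega^1.
\]
So we have to show that $E(h)=T(h)S^{-1}(\alpha)$. The definition of $\Omega$ says that
\begin{align*}
\Omega^5\ot\Omega^4&=\big(S^{-1}(X^3)\ot S^{-1}(x^3)S^{-1}(X^2)\big)\theta(f),\\
\mu^{-1}(\Omega^3)\,\Omega^1\ot\Omega^2&=\Delta(\sigma(X^1))\,(x^1\ot x^2)^{\wedge},
\end{align*}
with the same copies $X$ and $x$ in both lines. By \eqref{trace} we have
$T(S^{-1}(x^3)b)=\psi(b\,\sigma(\beta S(x^3)))$ for $b\in H$, so by \eqref{hat} the copy $x$
is absorbed into $\widehat p$. Hence
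\begin{align*}
E(h)&=S^{-1}(X^3)\,(\Id\ot\psi)\big((1\ot S^{-1}(X^2))\theta(f)\Delta(h\sigma(X^1))
\,\widehat p\,\big)\\
&\by{\eqref{fV}}S^{-1}(X^3)q^2X^2_2\,\big\langle S^{-1}(q^1X^2_1)h\sigma(X^1),\,p\big\rangle\\
&\by{\eqref{hp},\eqref{trace}}
\psi\big(h\,\sigma(X^1Y^1\beta S(q^1X^2_1Y^2))\big)\,S^{-1}(X^3)q^2X^2_2Y^3\\
&\by{\eqref{pent}}\psi\big(h\,\sigma(q^1_1x^1Y^1\beta S(q^1_2x^2Y^2))\big)\,q^2x^3Y^3\\
&=\psi\big(h\,\sigma(q^1_1\beta S(q^1_2))\big)\,q^2=T(h)S^{-1}(\alpha).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Bulacu and Caenepeel \cite{bc}]\label{th:main}
Let $H$ be a finite dimensional quasi-Hopf algebra over a field, $\lambda$ a non-zero left
cointegral on $H$ and $r$ a non-zero right integral in $H$. Then
$\TT=\mu^{-1}(\delta^2)\delta^1\rh\lambda\Join r$ is a non-zero left and right integral in
$D(H)$. In particular, $D(H)$ is unimodular.
\end{theorem}

\begin{proof}
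We know that $\TT$ is a non-zero left integral, so $\TT z=\nu(z)\TT$ for all $z\in D(H)$,
where $\nu$ is the modular element of $D(H)^*$. It remains to show that $\nu=\va_D$.

Since $\TT(\va\Join a)=T\Join ra=\va(a)\TT$, we have $\nu(\va\Join a)=\va(a)$. Hence there is
an element $n\in H$ such that $\nu(\varphi\Join a)=\varphi(n)\va(a)$ for all $\varphi$ and $a$.
Applying $\nu$ to \eqref{leftH} gives
\[
S^{-1}(a_2)\,n\,a_1=\va(a)n\qquad\text{for all } a\in H.
\]
The first leg of $R$ lies in $\va\Join H$, so $(\nu\ot\Id)(R)=(\va_D\ot\Id)(R)=1$.
Proposition~\ref{pr:transp} therefore reduces to $(\Id\ot\nu)(R)=1$. By \eqref{Rmat} this
reads $S^{-1}(p^2)\,n\,p^1=1$. Consequently
\[
n\by{\eqref{pq}}q^2S^{-1}(p^2)S^{-1}(q^1_2)\,n\,q^1_1p^1
=\va(q^1)q^2\,S^{-1}(p^2)\,n\,p^1=S^{-1}(\alpha),
\]
that is, $\nu=\va_D$.
\end{proof}

The formula conjectured in \cite{hn3} and the semisimplicity criterion of \cite{bc} follow
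as in the latter paper.

\begin{corollary}
If $H$ is unimodular, then $\beta\rh\lambda\Join r$ is a non-zero two-sided integral in
$D(H)$. For arbitrary $H$, the algebra $D(H)$ is semisimple if and only if $H$ is semisimple
and $\lambda(S^{-1}(\alpha)\beta)\neq0$.
\end{corollary}

\begin{proof}
If $\mu=\va$, then $\mu^{-1}(\delta^2)\delta^1=\beta$ by \eqref{delta}, which proves the first
assertion. By Panaite's Maschke theorem \cite{pan}, a finite dimensional quasi-Hopf algebra
is semisimple exactly when its counit does not vanish on its left, equivalently right,
integrals. We have $\va_D(\TT)=\va(r)T(S^{-1}(\alpha))$. If $\va(r)\neq0$, then applying
$\va$ to $ar=\mu^{-1}(a)r$ gives $\mu=\va$, and so
$T(S^{-1}(\alpha))=\lambda(S^{-1}(\alpha)\beta)$.
\end{proof}

\end{document}
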